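\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\IRR}{\mathrm{IRR}}
\newcommand{\PRIM}{\mathrm{PRIM}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\pdeg}{pdeg}

\begin{document}
\title{Hardness of irreducibility testing over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
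We prove that testing a univariate polynomial over any fixed finite
field for irreducibility, or for primitivity, is hard for $\TC^0$. Over
$\FF_2$ both problems require depth $d$ circuits with parity gates of
size $\exp(n^{1/(2d-2)-o(1)})$. In odd characteristic we show that
irreducibility is even hard for $\NC^1$.
\end{abstract}

\maketitle

\section{Introduction}

Irreducibility of a polynomial over a fixed finite field, given by its
list of coefficients, can be decided in $\NC^2$ \cite{Gat,FT}. Much less
is known about lower bounds. For the analogous problem over the
integers, Allender, Saks and Shparlinski \cite{ASS} reduced majority to
primality. By the theorems of Razborov and Smolensky \cite{Raz,Smo},
primality is therefore outside $\AC^0[\ell]$ for every prime $\ell$.
Allender, Bernasconi, Damm, von zur Gathen, Saks and Shparlinski
\cite{ABD} then showed that irreducibility over $\FF_2$ is outside
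$\AC^0[\ell]$ for every \emph{odd} prime $\ell$. This left open whether
it lies in $\AC^0[2]$, and whether it is hard for $\TC^0$ as primality
is.

The difficulty is that reduction modulo a fixed polynomial is a linear
map. Planting a known factor, which encodes counting modulo any small
prime over the integers, encodes only parities over $\FF_2$. In fact a
good deal of binary field arithmetic can be done in $\AC^0[2]$
\cite{HV}. Kopparty \cite{Kop} proved that cubic residuosity in
$\FF_{2^n}$ cannot. This is a lower bound for the irreducibility of
$y^3-a$ over a growing field, but passing to a polynomial over $\FF_2$
takes a norm of degree $n$, which is itself a hard computation.

We answer both questions. Over every fixed field $\FF_q$, majority
reduces to irreducibility and also to primitivity (Theorem \ref{maj}).
Circuits of depth $d$ that count modulo the characteristic need size
$\exp(n^{1/(2d-2)-o(1)})$ for either problem (Theorem \ref{size}). The
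polynomials that we test are quotients of two resultants. The input is
stored in an extraneous factor whose contribution to the resultant does
not depend on the input, and so can be divided out by a fixed linear
map.

Our second main result goes further than what \cite{ASS} gives for
primality: if $q$ is odd, every problem in $\NC^1$ reduces to
irreducibility over $\FF_q$ (Theorem \ref{nc}). So irreducibility is not
in $\TC^0$ unless $\TC^0=\NC^1$. By contrast, resultants and
discriminants can be computed in constant depth \cite{AW}.

Throughout, $q$ is a fixed power of a prime $p$, and implied constants
may depend on $q$. Elements of a finite field are given by their
coordinates in a fixed $\FF_p$-basis, each written in binary. For a monic
polynomial of degree $n$ over $\FF_q$, the predicate $\IRR_n$ says that
it is irreducible, and $\PRIM_n$ says that it is primitive, that is, the
minimal polynomial of a generator of $\FF_{q^n}^*$. We write $|z|$ for
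the number of ones in $z\in\{0,1\}^k$.

All circuits are nonuniform. A function \emph{reduces} to a predicate if
it has circuits of constant depth and polynomial size made of NOT gates,
unbounded fan-in AND and OR gates, and gates for the predicate. The class
$\AC^0$ allows no such extra gates, $\AC^0[\ell]$ consists of the
functions that reduce to the predicate $\ell\mid |z|$, and $\TC^0$ of
those that reduce to majority. The class $\NC^1$ is defined by bounded
fan-in circuits of logarithmic depth. See \cite{Vol} for background.

We use two elementary facts several times. The first is Adleman's
argument \cite{Adl}: if a random choice succeeds with probability at
least $\varepsilon$ for each of at most $2^k$ inputs, then some fixed
list of $\lceil k/\varepsilon\rceil$ choices contains a successful one
for every input. The second is
\begin{equation}\label{phi}
\frac{\varphi(M)}{M}\ge\frac1{1+\log_2M},
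\end{equation}
which holds because the $i$th smallest prime factor of $M$ is at least
$i+1$.

Section \ref{hidden} constructs random polynomials whose constant term
counts modulo a prime $\ell$. Section \ref{quot} turns them into
instances of irreducibility and primitivity. Sections \ref{majority} and
\ref{bounds} deduce the hardness for $\TC^0$ and the size bounds.
Section \ref{odd} treats $\NC^1$.

\section{Polynomials with a hidden constant term}\label{hidden}

Let $Q=q^r$. Call a monic $h\in\FF_Q[u]$ of degree $N$ \emph{good} if it
has a root $\xi\ne0$ such that $\xi+\xi^{-1}$ has degree $rN$ over
$\FF_q$. In that case $\FF_q(\xi+\xi^{-1})=\FF_Q(\xi)=\FF_{Q^N}$, so $h$
is irreducible.

\begin{lemma}\label{count}
If $N\ge8$ and $c\in\FF_Q^*$, at least $Q^{N-1}/(2N)$ good polynomials
of degree $N$ have constant term $c$.
\end{lemma}

\begin{proof}
There are $(Q^N-1)/(Q-1)\ge Q^{N-1}$ elements $\xi\in\FF_{Q^N}$ whose
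norm to $\FF_Q$ is $(-1)^Nc$. The proper subfields of $\FF_{Q^N}$ have
at most $2Q^{N/2}$ elements in total, and each element equals
$\xi+\xi^{-1}$ for at most two $\xi$. Since $4Q^{N/2}\le Q^{N-1}/2$, at
least $Q^{N-1}/2$ of our $\xi$ have a good minimal polynomial of degree
$N$. It has constant term $c$ and arises from at most $N$ of them.
\end{proof}

Until the end of Section \ref{bounds}, $\ell$ is a prime not dividing
$q(q-1)$, $r$ is the order of $q$ modulo $\ell$, and $Q=q^r$. Thus $\ell$
is odd, $\ell\mid Q-1$ and $Q\ge4$. Fix a generator $\gamma$ of
$\FF_Q^*$.

Given $k\ge2$, put $e=8+\lceil\log_2k\rceil$ and $\kappa=ke$. By Lemma
\ref{count} there are distinct monic irreducible polynomials
$\pi_1,\dots,\pi_k\in\FF_Q[u]$ of degree $e$ with constant term
$\gamma$. We give them partners $\pi_i'$ in one of two ways:
\begin{enumerate}
\item[(R)] $\pi_i'=u^e\pi_i(1/u)/\gamma$, with constant term
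$\gamma'=\gamma^{-1}$;
\item[(C)] $\pi_i'$ is obtained by raising the coefficients of $\pi_i$
to the $q$th power, and has constant term $\gamma'=\gamma^q$.
\end{enumerate}
In both cases $\gamma/\gamma'$ is not an $\ell$th power in $\FF_Q$. In
particular the $2k$ polynomials are distinct. For $z\in\{0,1\}^k$ set
$$\Pi=\prod_{i=1}^k\pi_i\pi_i',\qquad
E_z=\prod_{z_i=1}\pi_i\prod_{z_i=0}\pi_i'.$$

Fix integers $N>\kappa$ and $j$. A \emph{seed} is a triple $(U,B,b)$,
where $U\in\FF_Q[u]$ has degree less than $2\kappa$, $B\in\FF_Q[u]$ is
monic of degree $N-\kappa$ with $B(0)=0$, and $b\in\FF_Q^*$. Let $R_z$ be
the polynomial of degree less than $2\kappa$ with
$$R_z\equiv(1-z_i)U \pmod{\pi_i},\qquad R_z\equiv z_iU\pmod{\pi_i'}$$
for all $i$, and define
$$c=b^\ell\gamma^j(\gamma')^{k-j},\qquad
H_z=\Big(B+\frac{c-R_z(0)}{\Pi(0)}\Big)\Pi+R_z.$$
Then $H_z$ is a monic multiple of $E_z$ of degree $N+\kappa$, and
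$H_z(0)=c$. Put $h_z=H_z/E_z$.

\begin{proposition}\label{sample}
\leavevmode
\begin{enumerate}
\item For a fixed seed, the coefficients of $H_z$ are affine functions
of $z$.
\item We have $h_z(0)=b^\ell(\gamma/\gamma')^{j-|z|}$. This is an
$\ell$th power if and only if $|z|\equiv j\pmod\ell$.
\item For fixed $z$ and $b$ and uniformly random $U$ and $B$, the
polynomial $h_z$ is uniform among the monic polynomials of degree $N$
with this constant term.
\end{enumerate}
\end{proposition}

\begin{proof}
The first part holds because the Chinese remainder map is linear, and
the second because $E_z(0)=\gamma^{|z|}(\gamma')^{k-|z|}$. For the third,
$R_z$ is uniform among the multiples of $E_z$ of degree less than
$2\kappa$. Division by $\Pi$ shows that each monic multiple of $E_z$ of
degree $N+\kappa$ with constant term $c$ comes from exactly one pair
$(B,R_z)$.
\end{proof}

\section{Quotients of resultants}\label{quot}

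We cannot afford to compute $h_z$, since its constant term already
counts modulo $\ell$. We compute instead two norms of $h_z$ that do not
distinguish $\pi_i$ from $\pi_i'$.

For $f\in\FF_Q[u]$ let $\Nm f\in\FF_q[u]$ be the product of its $r$
conjugates over $\FF_q$. If $f$ is monic and $f(0)\ne0$, let
$$\widetilde f(x)=\frac{\Res_u(f,\,u^2-xu+1)}{f(0)}
=\prod_{f(\xi)=0}(x-\xi-\xi^{-1}),$$
with roots counted with multiplicity. Equivalently,
\begin{equation}\label{tilde}
f(u)f(u^{-1})=f(0)\,\widetilde f(u+u^{-1}).
\end{equation}
Both operations are multiplicative. In case (R) the partners have the
same image under the second, and in case (C) under the first. Hence
\begin{equation}\label{cancel}
\widetilde{h_z}=\frac{\widetilde{H_z}}{\prod_i\widetilde{\pi_i}}
\quad\text{in case (R)},\qquad
\Nm h_z=\frac{\Nm H_z}{\prod_i\Nm\pi_i}\quad\text{in case (C)}.
\end{equation}
The denominators do not depend on $z$.

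Let $D_\ell$ be the Dickson polynomial, defined by
$D_\ell(v+v^{-1})=v^\ell+v^{-\ell}$. Our test polynomials are
$$F_z(y)=\Nm\big(\widetilde{h_z}(D_\ell(y))\big)\quad\text{in case (R)},
\qquad G_z=\Nm h_z\quad\text{in case (C)}.$$
They are monic over $\FF_q$, of degrees $r\ell N$ and $rN$.

\begin{lemma}\label{low}
Fix a seed. Each of $F_z$ and $G_z$ is the image of $\Nm f_z$ under a
fixed linear map, where the coefficients of $f_z$ are polynomials of
degree at most $2$ in $z$. In particular, the $\FF_p$-coordinates of
their coefficients are polynomials of degree at most $2r$ in $z$.
\end{lemma}

\begin{proof}
Taking the quotient by a fixed polynomial is linear, so for $G_z$ we may
take $f_z=H_z$. Since $H_z(0)=c$ is fixed, (\ref{tilde}) shows that
$\widetilde{H_z}$ is quadratic in $z$. By (\ref{cancel}) so is
$\widetilde{h_z}(D_\ell(y))$, which serves as $f_z$ for $F_z$.
\end{proof}

The next criterion is a form of the known results on translates of
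Dickson polynomials \cite{GM,Tur}. We include the short proof.

\begin{proposition}\label{irr}
$F_z$ is irreducible if and only if $h_z$ is good and $h_z(0)$ is not an
$\ell$th power in $\FF_Q$.
\end{proposition}

\begin{proof}
Let $\xi$ be a root of $h_z$, let $v^\ell=\xi$, and put
$x_0=\xi+\xi^{-1}$ and $y_0=v+v^{-1}$. Then $D_\ell(y_0)=x_0$, so $y_0$
is a root of $F_z$ and $\FF_q(y_0)$ contains $K=\FF_q(x_0)$. We have
$$[K:\FF_q]\le rN,\qquad [K(y_0):K]\le\ell,$$
and $F_z$ is irreducible exactly when both are equalities. The first
equality says that $h_z$ is good. Assume it, so that
$K=\FF_Q(\xi)=\FF_{Q^N}$. As $\ell$ is odd,
$$\xi^{(Q^N-1)/\ell}=\big((-1)^Nh_z(0)\big)^{(Q-1)/\ell}
=h_z(0)^{(Q-1)/\ell}.$$
If this is $1$, then $v\in K$ and so $y_0\in K$. Otherwise $v$ has degree
$\ell$ over $K$. Since $[K(v):K(y_0)]$ is at most $2$ and divides
$\ell$, the element $y_0$ then has degree $\ell$ as well.
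\end{proof}

\begin{theorem}\label{mod}
Let $T=\lceil4kN^2\log_2Q\rceil$. There are $T$ seeds such that, for
every $z\in\{0,1\}^k$,
$$|z|\not\equiv j\pmod\ell\iff
F_z\text{ is irreducible for one of the seeds.}$$
The same holds with ``$G_z$ is primitive'' in place of ``$F_z$ is
irreducible''.
\end{theorem}

\begin{proof}
Note that $G_z$ is primitive exactly when $h_z$ is the minimal polynomial
over $\FF_Q$ of a generator of $\FF_{Q^N}^*$. In that case $\pm h_z(0)$
generates $\FF_Q^*$. If $|z|\equiv j$, then $h_z(0)$ is an $\ell$th
power, so for every seed $F_z$ is reducible and $G_z$ is not primitive.

Suppose $|z|\not\equiv j$ and choose the seed at random. By Proposition
\ref{sample}, $h_z$ is uniform among the $Q^{N-1}(Q-1)/\ell$ monic
polynomials of degree $N$ whose constant term lies in a certain
nontrivial coset of the $\ell$th powers. By Lemma \ref{count} and
Proposition \ref{irr}, $F_z$ is irreducible with probability at least
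$1/(2N)$.

The map $(\ZZ/(Q^N-1))^*\to(\ZZ/\ell)^*$ is onto, so the norms of the
generators of $\FF_{Q^N}^*$ are equally distributed among the $\ell-1$
nontrivial cosets. By (\ref{phi}), $G_z$ is primitive with probability
$$\frac{\varphi(Q^N-1)}{(\ell-1)N}\cdot\frac{\ell}{Q^{N-1}(Q-1)}
\ge\frac{\varphi(Q^N-1)}{NQ^N}\ge\frac1{4N^2\log_2Q}.$$
Adleman's argument finishes both cases.
\end{proof}

\begin{example}
Take $q=2$, $\ell=3$ and $\FF_4=\FF_2(\omega)$. To keep the degrees small
we use $k=1$, $\pi_1=u+\omega$ and $N=2$. Both rules give
$\pi_1'=u+\omega^2$. For $j=0$ and the seed $(1,u,1)$,
\begin{align*}
H_0&=u^3+u^2+\omega^2=(u+\omega^2)(u^2+\omega u+1),\\
H_1&=u^3+u+\omega^2=(u+\omega)(u^2+\omega u+\omega).
\end{align*}
With $D_3=y^3+y$ we find
$$F_0=(y^6+y^3+y^2+y+1)^2,\qquad F_1=y^{12}+y^9+y^7+y^5+y^4+y^3+1,$$
and $F_1$ is irreducible. Likewise $G_0=u^4+u^3+u^2+u+1$ is not
primitive, while $G_1=u^4+u^3+1$ is.
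\end{example}

\section{Computing majority}\label{majority}

\begin{theorem}\label{maj}
For every $q$, majority reduces to $\IRR$ and to $\PRIM$. Hence both
predicates are hard for $\TC^0$.
\end{theorem}

We first obtain gates that count modulo $p$, by planting a linear factor
in the spirit of \cite{ASS,ABD}. We then use these gates to compute the
polynomials of Section \ref{quot}.

\begin{lemma}\label{modp}
The predicate $p\mid|z|$ reduces to $\IRR$ and to $\PRIM$.
\end{lemma}

\begin{proof}
For a random monic $B\in\FF_q[t]$ of degree $k$ and a random
$\lambda\in\FF_q^*$, consider
$$W_z=(t-1)B+\lambda\sum_{i=1}^kz_it^{i-1}.$$
Each coefficient depends on at most one bit of $z$, and
$W_z(1)=\lambda|z|$. If $p\mid|z|$, then $W_z$ is reducible. Otherwise it
is uniform among the monic polynomials of degree $k+1$ that do not
vanish at $1$. These include all $\varphi(q^{k+1}-1)/(k+1)$ primitive
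ones. By (\ref{phi}), $W_z$ is primitive, and so irreducible, with
probability $\Omega(k^{-2})$. Now apply Adleman's argument.
\end{proof}

\begin{lemma}\label{acp}
Fix $C$, and let $\ell\le C\log k$ and $N=\kappa+1$. For each seed, the
maps $z\mapsto F_z$ and $z\mapsto G_z$ have $\AC^0[p]$ circuits of depth
$O(1)$ and size $k^{O(1)}$, with constants depending only on $q$ and $C$.
\end{lemma}

\begin{proof}
Fixed $\FF_p$-linear maps and fixed quadratic polynomials are in
$\AC^0[p]$. By Lemma \ref{low} it remains to compute $\Nm f_z$. Since
$r<\ell$, there is a field $K\supset\FF_Q$ of size $k^{O(1)}$ with more
than $\deg\Nm f_z$ elements. Interpolation is linear, so it suffices to
evaluate $\Nm f_z$ at each point of $K$.

Such a value is a product of $r=O(\log k)$ elements of $K$, each
quadratic in $z$. Any function of $O(\log k)$ bits is in $\AC^0$ by table
lookup. So we can test whether a factor vanishes and, if none does, find
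the discrete logarithms of the factors. A sum of $O(\log k)$ integers of
$O(\log k)$ bits is in $\AC^0$ \cite[Chapter 1]{Vol}. One more lookup
gives the product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maj}]
By Chebyshev's estimate there is a $C$ such that the primes
$\ell\le C\log k$ not dividing $q(q-1)$ have product greater than $k$. By
Theorem \ref{mod} and Lemmas \ref{modp} and \ref{acp}, we can test in
parallel whether $|z|\equiv j\pmod\ell$, for all these $\ell$ and all
$0\le j\le k$. We have $|z|=j$ exactly when all the congruences for $j$
hold. Majority is the OR of these conditions over $j>k/2$.
\end{proof}

\section{Degree and size bounds}\label{bounds}

The \emph{probabilistic degree} $\pdeg$ of a predicate is the least $D$
for which some random polynomial over $\FF_p$ of degree at most $D$
agrees with it at each input with probability at least $2/3$. For
$\IRR_n$ and $\PRIM_n$ the variables are the $\FF_p$-coordinates of the
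coefficients. We use the following facts from \cite{Raz,Smo}. The first
three are collected in \cite[Section 2]{STV}.
\begin{enumerate}
\item[(a)] The error can be lowered to $\varepsilon$ at the cost of a
factor $O(\log(1/\varepsilon))$ in the degree.
\item[(b)] An OR of any number of bits has random polynomials of error
$\varepsilon$ and degree $O(\log(1/\varepsilon))$.
\item[(c)] For a fixed prime $\ell\ne p$, the predicate $\ell\mid|z|$ on
$k$ bits has probabilistic degree $\Omega(\sqrt k)$.
\item[(d)] A circuit of size $S$ and fixed depth $d$ with AND, OR, NOT and
$\mathrm{MOD}_p$ gates has probabilistic degree $O((\log S)^{d-1})$.
\end{enumerate}
In (d) one applies (b) with constant error at the output gate and with
error $1/(10S)$ at the others, as in \cite{KS}.

\begin{theorem}\label{size}
Let $\ell$ be the least prime not dividing $q(q-1)$, and let $n$ be a
large multiple of $r\ell$. Then $\IRR_n$ and $\PRIM_n$ have probabilistic
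degree $\Omega\big(n^{1/2}(\log n)^{-3/2}\big)$. For fixed $d\ge2$, every
depth $d$ circuit with AND, OR, NOT and $\mathrm{MOD}_p$ gates that
computes one of them has size at least
$$\exp\Big(\Omega\big((n/\log^3n)^{1/(2d-2)}\big)\Big).$$
\end{theorem}

\begin{proof}
Let $D=\pdeg\IRR_n$. Put $N=n/(r\ell)$ and
$k=\lfloor N/(3\log_2N)\rfloor$, so that $N>\kappa$ for large $n$. By
Theorem \ref{mod} with $j=0$, the predicate $\ell\nmid|z|$ is the OR of
$T=n^{O(1)}$ values $\IRR_n(F_z)$. By Lemma \ref{low}, each $F_z$ has
degree at most $2r=O(1)$ in $z$.

Represent $\IRR_n$ with error $1/(6T)$ by (a), and the OR with error $1/6$
by (b). The composition has error at most $1/3$ and degree $O(D\log n)$.
By (c), $D\log n=\Omega(\sqrt k)$, which is the first claim. For
$\PRIM_n$ take $N=n/r$ and use $G_z$. The size bound follows from (d).
\end{proof}

\begin{remark}
For $q=2$ the hypothesis is that $6\mid n$. If the input may be any
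polynomial of degree at most $n$, the bounds hold for all large $n$, by
restriction.
\end{remark}

\begin{remark}
The lower bounds of \cite{ABD} also cover squarefreeness and coprimality.
Our argument does not decide whether these two problems are in
$\AC^0[p]$.
\end{remark}

\section{Matrix products in odd characteristic}\label{odd}

\begin{theorem}\label{nc}
If $q$ is odd, every Boolean function in $\NC^1$ reduces to $\IRR$.
\end{theorem}

By Theorem \ref{maj} the reduction may use $\TC^0$ computations freely.
The plan is to recover a twisted product of $2\times2$ matrices from
irreducibility tests, and then to remove the twist by interpolation.

We begin with the arithmetic that is available. Iterated sums, iterated
products and division with remainder of integers are in $\TC^0$, and so
are the same operations on integer polynomials in a bounded number of
variables, with monic divisors \cite{HAB}. Let $L\supset\FF_q$ be a field
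of polynomial degree over $\FF_p$, fixed in advance for each input
length. Then iterated sums and products in $L$ and in $L[y]$ are in
$\TC^0$. So are the automorphisms of $L$, which are fixed linear maps, and
hence inversion and all fixed powers (compare \cite{HV}).

We also need norms from $A=L[x]/(\Phi)$, where the monic polynomial $\Phi$
of degree $n$ is part of the input. As in \cite{AW}, these come from
Newton's identities. Given $f\in A[y]$, write $L$ as a quotient of
$\ZZ[t]$ and lift $\Phi$ and $f$ to $\ZZ[t,y][x]$. The trace of $f^i$ is
the global residue of $f^i\Phi'\,dx/\Phi$, that is, the coefficient of
$x^{n-1}$ in the remainder of $f^i\Phi'$ modulo $\Phi$. The norm of $f$ is
the coefficient of $X^n$ in
$$\exp\Big(-\sum_{i=1}^n\Tr(f^i)\frac{(-X)^i}{i}\Big).$$
So $\Nm_{A/L}f$, and with it $\Nm_{A/\FF_q}f$, is computable in $\TC^0$.

From now on $m$ is a large odd integer, $Q=m^{O(1)}$ is a power of the odd
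number $q$, and $L=\FF_{Q^m}$. Sizes are polynomial in $m$. The next lemma
is Trager's norm method \cite{Tra}.

\begin{lemma}\label{trager}
Let the input be a monic irreducible $\Phi\in L[x]$ and a monic
$f\in A[y]$, where $A=L[x]/(\Phi)$, both of positive degree $m^{O(1)}$.
Testing whether $f$ is irreducible over $A$ reduces to $\IRR$.
\end{lemma}

\begin{proof}
For $a\in A$ we test $\Nm_{A/\FF_q}f(y-a)$. If $f$ is reducible, so is
this norm. If $f$ is irreducible with root $y_0$, the norm is irreducible
unless $y_0+a$ lies in a maximal proper subfield $K\supset\FF_q$ of
$A(y_0)$. Such a $K$ cannot contain $A$. The $a$ with $y_0+a\in K$
therefore form a coset of a proper subfield of $A$, and number at most
$|A|^{1/2}$. There are $O(\log m)$ maximal subfields and $|A|\ge3^m$, so
at least half of all $a$ succeed. Apply Adleman's argument to the
coordinate vector of $a$.
\end{proof}

Let $\sigma$ be the $Q$th power map, applied entrywise to matrices. For
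$M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Mat_2(L)$
define
$$\Gamma(M)=M^{\sigma^{m-1}}\cdots M^\sigma M,\qquad
\Phi_M(x)=(cx+d)x^Q-(ax+b).$$
Suppose that $M$ is invertible and write $\Gamma=\Gamma(M)$. Then
$\Gamma^\sigma M=M\Gamma$, so the characteristic polynomial of $\Gamma$ has
coefficients in $\FF_Q$. Let matrices act by fractional linear maps. A
root $x$ of $\Phi_M$ satisfies $x^Q=M\cdot x$, and therefore
\begin{equation}\label{frob}
x^{|L|^i}=\Gamma^i\cdot x\qquad(i\ge0).
\end{equation}
This link between $\Phi_M$ and $\Gamma$ is well known; see \cite{MS}. Call
$M$ \emph{cyclic} if it is invertible and $\Phi_M$ is irreducible of degree
$Q+1$. By Lemma \ref{trager}, testing this reduces to $\IRR$. The
following count is a case of Shintani's norm correspondence \cite{Shi}.

\begin{lemma}\label{density}
The proportion of cyclic matrices in $\Mat_2(L)$ is $\Omega(1/\log Q)$.
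\end{lemma}

\begin{proof}
Embed $\FF_{Q^2}$ in $\Mat_2(\FF_Q)$. Since $m$ is odd, its $L$-span
$\mathcal L$ is a field, and $\Gamma$ restricts to the norm from
$\mathcal L$ to $\FF_{Q^2}$. Let $\nu$ be one of the $(Q-1)\varphi(Q+1)$
elements of $\FF_{Q^2}$ for which $\nu^{Q-1}$ has order $Q+1$, and choose
$M_1\in\mathcal L$ with $\Gamma(M_1)=\nu$.

For $g\in\mathrm{GL}_2(L)$, the matrix $M=g^\sigma M_1g^{-1}$ has
$\Gamma(M)=g\nu g^{-1}$. The eigenvalues $\nu,\nu^Q$ are not in $L$, so
$\Gamma(M)$ has no fixed point in $L$. By (\ref{frob}) it fixes no root of
$\Phi_M$. The ratio of its eigenvalues has order $Q+1$, so each root has
$Q+1$ conjugates over $L$. Thus $M$ is cyclic.

If $M=M_1$, then $g$ commutes with $\nu$. Hence $g\in\mathcal L$ and
$g^\sigma=g$, that is, $g\in\FF_{Q^2}^*$. So the orbit of $M_1$ is a
proportion $1/(Q^2-1)$ of $\mathrm{GL}_2(L)$. Different pairs
$\{\nu,\nu^Q\}$ give disjoint orbits, for a total proportion of at least
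$\varphi(Q+1)/(2(Q+1))$. At least half of all matrices are invertible, and
(\ref{phi}) gives the claim.
\end{proof}

\begin{proposition}\label{trace}
Computing $\Tr(\Gamma(M)^2)$ for cyclic $M$ reduces to $\IRR$.
\end{proposition}

\begin{proof}
Let $\Phi$ be $\Phi_M$ made monic, $A=L[x]/(\Phi)$ and $n=Q+1$. By
(\ref{frob}), $\Gamma$ permutes the roots $x_i=x^{|L|^i}$, $0\le i<n$,
cyclically. So it has order $n$ in $\mathrm{PGL}_2$. Since $p\nmid n$, it is
diagonalizable, and the ratio of its eigenvalues has order $n$. The
eigenvalues are therefore conjugate elements $\nu,\nu^Q$ of
$\FF_{Q^2}\setminus\FF_Q$, and do not lie in $L$. Hence the fixed points
$\alpha,\beta$ of $\Gamma$ are the roots of an irreducible polynomial
$P=X^2+p_1X+p_2\in L[X]$. We find $P$ first and then $\nu^2$.

\smallskip
\emph{Step 1: a hidden linear form.} Fix a nonsquare $\delta\in L$. As $n$
is even, there is an $s\in A$ with $s^2=\delta$, and $s^{|L|}=-s$. We do
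not know $s$, but for $w\in A$ we can write down the polynomial
$$y^p-\delta^{(p-1)/2}y-\delta^{(p+1)/2}w\in A[y].$$
The substitution $y=sY$ turns it into $s^p(Y^p-Y-sw)$. By the
Artin--Schreier criterion, it is irreducible exactly when
$$\Lambda(w):=\Tr_{A/\FF_p}(sw)\ne0.$$
So Lemma \ref{trager} lets us test whether $\Lambda(w)=0$.

Use the $\FF_p$-basis $\{b_ix^j\}$ of $A$, where $\{b_i\}$ is the fixed
basis of $L$. Find the first basis vector $w_0$ with $\Lambda(w_0)\ne0$.
For every basis vector $w$, find the $\lambda\in\FF_p$ with
$\Lambda(w-\lambda w_0)=0$. These two rounds of parallel tests determine
$\Lambda$ up to a factor in $\FF_p^*$. Put $\tau_j=\Tr_{A/L}(sx^j)$. Since
$\Lambda(b_ix^j)=\Tr_{L/\FF_p}(b_i\tau_j)$, we obtain
$\tau_0,\dots,\tau_{n-1}$ up to the same factor.

\smallskip
\emph{Step 2: the fixed points.} In the coordinate
$\xi(X)=(X-\alpha)/(X-\beta)$, the map $\Gamma$ is multiplication by an
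element of order $n$. So $\xi(x_i)^{n/2}=(-1)^iW$ for some $W\ne0$. The
function $(\xi^{n/2}-W)/(\xi^{n/2}+W)$ has degree $n/2$. Its zeros are the
$x_i$ with $i$ even and its poles are the $x_i$ with $i$ odd. Taking its
logarithmic derivative gives
\begin{equation}\label{res}
\sum_{j\ge0}\frac{\tau_j}{X^{j+1}}
=s\sum_{i=0}^{n-1}\frac{(-1)^i}{X-x_i}
=\frac{snW(\alpha-\beta)\,P(X)^{n/2-1}}{(X-\alpha)^n-W^2(X-\beta)^n}.
\end{equation}
The last denominator is a nonzero polynomial of degree at most $n$ that
vanishes at every $x_i$, so it is a constant multiple of $\Phi$. Thus the
polynomial part of $\Phi(X)\sum_{j<n}\tau_jX^{-j-1}$ is a nonzero multiple
of $P^\mu$, where $\mu=(Q-1)/2$. Making it monic, we obtain
$$P^\mu=X^{2\mu}+\mu p_1X^{2\mu-1}
+\Big(\mu p_2+\binom\mu2p_1^2\Big)X^{2\mu-2}+\cdots.$$
Since $p\nmid\mu$, this gives $p_1$ and $p_2$.

To solve $P=0$ in the fixed field $\FF_{Q^{2m}}$, let $\Delta=p_1^2-4p_2$
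and $o=(Q^m-1)/(Q-1)$. Then $o$ is odd and $\Delta^o\in\FF_Q^*$. Look up a
square root of $\Delta^o$ in $\FF_{Q^2}$. Dividing $\Delta^{(o+1)/2}$ by it
gives a square root of $\Delta$, and hence $\alpha$.

\smallskip
\emph{Step 3: the eigenvalue.} Let $v=(\alpha,1)^{T}$, and name the
eigenvalues so that $\Gamma v=\nu v$. We have
$\Gamma^{\sigma^2}M^\sigma M=M^\sigma M\Gamma$ and $\nu^{\sigma^2}=\nu$. So
both $M^\sigma Mv$ and $v^{\sigma^2}$ are eigenvectors of
$\Gamma^{\sigma^2}$ with eigenvalue $\nu$. Therefore
$$M^\sigma Mv=\lambda v^{\sigma^2},$$
where $\lambda$ is the second coordinate of the left side. Chaining the
images of this identity under $\sigma^{2i}$, $0\le i<m$, gives
$\Gamma^2v=\big(\prod_{i<m}\lambda^{\sigma^{2i}}\big)v$. This product is
$\nu^2$, and $\Tr(\Gamma^2)=\nu^2+\nu^{2Q}$. Steps 2 and 3 consist of a
bounded number of $\TC^0$ computations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nc}]
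We use Barrington's theorem in the following form \cite{Bar}. Let $G$ be a
finite perfect group and $g\in G\setminus\{1\}$. For each function in
$\NC^1$ on inputs $z\in\{0,1\}^k$ there is a product of $k^{O(1)}$ elements
of $G$, each depending on one bit of $z$, which equals $g$ on accepted
inputs and $1$ on rejected inputs.

Take $G=\mathrm{SL}_2(\FF_{q^3})$ and $g=\mathrm{diag}(a,a^{-1})$ with
$a^2\ne1$, so that $\Tr(g^2)\ne2$. Pad the product with identity matrices
to $g_{m-1}\cdots g_0$, where $m=(q^e-1)/(q-1)$ for an odd $e$ and
$k\le m\le k^{O(1)}$. It suffices to compute $\Tr((g_{m-1}\cdots g_0)^2)$.

Put $Q=q^{3e}$. Then $m$ is odd, $m\mid Q-1$ and $m^3<Q=O(m^3)$. Fix
$\zeta\in\FF_Q$ of order $m$, and let $M_0(t)\in\Mat_2(\FF_Q[t])$ be the
matrix of degree less than $m$ with $M_0(\zeta^i)=g_i$. As in the random
self-reduction of Beaver and Feigenbaum \cite{BF}, we pass a random curve
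through these data. Choose $B(t)\in\Mat_2(\FF_Q[t])$ of degree less than
$m$ uniformly, and set
\begin{align*}
M(t)&=M_0(t)+(t^m-1)B(t),\\
V(t)&=\Tr\Big(\big(M(\zeta^{m-1}t)\cdots M(\zeta t)M(t)\big)^2\Big).
\end{align*}
Then $\deg V<4m^2$, and $V(1)$ is the trace that we want.

Let $\Theta$ be the set of the $Q-1$ solutions of $\theta^{Q-1}=\zeta$. For
$\theta\in\Theta$ we have $\theta^{\sigma^i}=\zeta^i\theta$. Hence $\theta$
generates $L$ over $\FF_Q$, $\theta^m\ne1$, and
$$V(\theta)=\Tr\big(\Gamma(M(\theta))^2\big).$$
Moreover $M(\theta)$ is uniform in $\Mat_2(L)$.

Let $\Theta'$ be the set of $\theta\in\Theta$ for which $M(\theta)$ is
cyclic. By Lemma \ref{density}, the expectation $\rho$ of
$|\Theta'|/|\Theta|$ is $\Omega(1/\log Q)$. With probability at least
$\rho/2$ we therefore have $|\Theta'|\ge\rho(Q-1)/2$, which exceeds $4m^2$
for large $m$. By Adleman's argument, a fixed list of polynomially many $B$
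contains such a choice for every $z$.

The circuit finds $\Theta'$ for each $B$ in the list and selects the first
$B$ with $|\Theta'|\ge4m^2$. It computes $V(\theta)$ for
$\theta\in\Theta'$ by Proposition \ref{trace}, and then evaluates
$$V(1)=\sum_{\theta\in\Theta'}V(\theta)
\prod_{\theta'\in\Theta'\setminus\{\theta\}}
\frac{1-\theta'}{\theta-\theta'}$$
in $\TC^0$. It accepts if and only if $V(1)\ne2$.
\end{proof}

\begin{corollary}
For odd $q$, irreducibility over $\FF_q$ is not in $\TC^0$ unless
$\TC^0=\NC^1$.
\end{corollary}

Step 1 of Proposition \ref{trace} twists an Artin--Schreier equation by the
automorphism $-1$ of $\ZZ/p$, which is trivial when $p=2$. For even $q$ we
have proved only Theorems \ref{maj} and \ref{size}.

\begin{conjecture}
Theorem \ref{nc} also holds for even $q$.
\end{conjecture}

\end{document}
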